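\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\Mat}{\text{\rm $R$-Mat}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\uM}{\underline M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The exact parameter space for matroids over valuation rings]{Tapestries and the exact parameter space\\for matroids over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
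\maketitle

\begin{abstract}
In this paper we determine the parameter space of matroids over an arbitrary valuation ring, which Fink and Moci had bounded between two tropical versions of a Bott-Samelson variety. Unless the residue field is $\F_2$, its projectivisation is cut out by Pl\"ucker and incidence relations, one family of quartics and a condition on supports, and each fibre is a piecewise linear orthant of known dimension. We also give the modification required by $\F_2$. As a consequence we answer the question of which flags of tropical linear spaces come from matroids over valuation rings.
\end{abstract}

\section{Introduction}

\emph{Matroids over rings} were introduced by Fink and Moci \cite{FM16} to record the quotients of a module by the subsets of a list of its elements. Over a field they are ordinary matroids, and over $\Z$ they refine quasi-arithmetic matroids. Over a valuation ring $R$, which is the local case of the theory, each of them contains many \emph{valuated matroids} \cite{DW}, that is, tropical linear spaces.

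In \cite{FM19} the same authors studied the \emph{parameter space} $\Mat(r,n;k,\ell)$. Its points are the essential matroids $M$ over $R$ of generic rank $r$ on $[n]$ such that $M(\emptyset)$ needs at most $r+k$ generators and $M([n])$ at most $\ell$. Their Theorem~7.3 concerns rings of height one with infinite residue field. It says that the parameter space projects onto the intersection of a cone with some set $Z'_w$, where
\[\Trop Z_w\subseteq Z'_w\subseteq ZD_w,\]
and it bounds the dimension of the fibres. Here $Z_w$ is a \emph{Bott-Samelson variety} and $ZD_w$ is its Dressian. However, the set $Z'_w$ is not identified, and both inclusions can be strict.

Our main result, Theorem~\ref{thm:main}, is an exact description. Let $R$ have any value group $\Gamma$ and any residue field other than $\F_2$. We construct a bijection
\[\Mat(r,n;k,\ell)\;\cong\;\mathcal T(r,n;k,\ell)\times\Gamma_{\geq0}^{k+\ell},\]
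where $\mathcal T$ consists of classes of grids of valuated matroids which we call \emph{tapestries} (Section~\ref{sec:tap}). The image of the projection is given by explicit tropical equations and a condition on supports, and no cone is needed. The fibre over a point $L$ is piecewise linearly an orthant of dimension exactly $k+\ell+\ex(L)$, where $\ex(L)$ counts coincidences among the linear spaces in $L$. When the residue field is $\F_2$ this statement is false, and we show that $\Gamma_{\geq0}^{k+\ell}$ must be replaced by an explicit union of its faces.

Furthermore, the space of tapestries shares with Bott-Samelson varieties the structure of a tower, with nonempty tropically convex sets in place of projective lines (Proposition~\ref{prop:tower}). This lets us answer Question~7.9 of \cite{FM19} over every valuation ring: a complete flag of tropical linear spaces comes from a matroid over $R$ if and only if its supports are the truncations and elongations of one matroid (Theorem~\ref{thm:flags}). Finally, one may ask when the parameter space consists entirely of realisable matroids. If $R$ is not a field and its residue field has at least four elements, this holds for all $r,k,\ell$ exactly when $n\leq3$ (Theorem~\ref{thm:real}). As in \cite{FM19}, we treat the Dressian as a known object, and we do not compute the dimension of the whole parameter space.

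\subsection{Comparison with earlier work}
We take from \cite{FM19} the invariants $t_i$, the axioms (TS), (T1) and (T2), the device of adjoining generic and zero elements, and the notion of exceptionality. The word ``tapestry'' and the shifts used below also appear there. Results of \cite{FM19} are cited by their numbers in the arXiv version of July 2017.

In that version the axioms are asserted for every residue field, but they are insufficient for $\F_2$ (Example~\ref{ex:F2}). We therefore give a complete proof of a corrected statement, Theorem~\ref{thm:axioms}. For discrete valuation rings the axioms go back to \cite[\S5]{FM16}, whose revised arXiv version treats this residue field separately (Proposition~5.4a and Example~5.4b). We claim no priority for the discrete case of Theorem~\ref{thm:axioms}.

Flags of tropical linear spaces are studied in \cite{Haque,BEZ}, and more general diagrams of incidences in \cite{IS}. Brandenburg, Loho and Smith \cite{BLS} showed that a flag of consecutive ranks with suitable support becomes an M$^\natural$-convex function when a constant is added to each layer. One step in the proof of Theorem~\ref{thm:main} is a two-parameter version of that idea. Eur \cite{Eur} showed that a partial flag of tropical linear spaces need not have a completion, so extension statements such as Proposition~\ref{prop:tower} cannot be read off from the classical case.

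\subsection{Conventions}
Throughout, $R$ is a valuation domain with fraction field $K$, residue field $\kappa$ and value group $\Gamma$, of any height. All modules are finitely presented. For $\gamma\in\Gamma$ we choose $\varpi^\gamma\in K$ of valuation $\gamma$, put $\varpi^\infty=0$, and write $I_\gamma=\varpi^\gamma R$. A minimum \emph{vanishes} if it is attained twice or is infinite. We set $\infty-\gamma=\infty$, even when $\gamma=\infty$.

The ground set is $E=[n]$ with $n\geq1$. The notation $Ab$, $Abc$ stands for $A\cup\{b\}$, $A\cup\{b,c\}$, with $b,c$ distinct and outside $A$, and $A-a$ stands for $A\setminus\{a\}$.

\tableofcontents

\section{Modules over valuation rings and profiles}\label{sec:prof}

Let $M$ assign an $R$-module $M(A)$, up to isomorphism, to each $A\subseteq E$. It is \emph{realisable} if $M(A)\cong N/\langle x_a:a\in A\rangle$ for some module $N$ and elements $x_a\in N$. It is a \emph{matroid over $R$} if its minors on at most two elements, $B\mapsto M(A\cup B)$ for $B\subseteq\{b,c\}$, are realisable \cite{FM16}.

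By \cite{Warfield}, every module $N$ is isomorphic to $\bigoplus_{m\geq1}R/I_{e_m}$ for a unique sequence $e_1\geq e_2\geq\cdots$ in $\Gamma_{\geq0}\cup\{\infty\}$ which is eventually zero. Put $t_i(N)=\sum_{m>i}e_m$. If $N$ is the cokernel of a matrix with $\rho$ rows, then by Smith normal form $t_i(N)$ is the least valuation of a minor of size $\rho-i$. We write $t_i(A)$ for $t_i(M(A))$.

\begin{definition}
Let $t_i(A)\in\Gamma\cup\{\infty\}$ be given for $i\in\N$ and $A\subseteq E$. Put $e_m(A)=t_{m-1}(A)-t_m(A)$ and $e_0(A)=\infty$. We call $t$ a \emph{profile} if:
\begin{enumerate}
\item[(TM)] for some matroid $\uM$ on $E$ and some $f\in\N$, the value $t_i(A)$ is finite exactly when $i\geq f+\cork A$;
\item[(TS)] $t_i(A)=0$ for large $i$;
\item[(T1)] $e_m(A)\geq e_m(Ab)\geq e_{m+1}(A)$ for $m\geq1$;
\item[(T2)] $\min\{t_i(Abc)+t_{i+1}(A),\ t_i(Ab)+t_{i+1}(Ac),\ t_i(Ac)+t_{i+1}(Ab)\}$ vanishes.
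\end{enumerate}
The profile is \emph{essential} if $f=0$, and its \emph{generic rank} $r$ is then the rank of $\uM$.

There is a \emph{tie} at $(A,b,c,m)$ if the three terms in (T2) for $i=m-1$ are finite and equal. Then $e_m(Ab)$ and $e_m(Ac)$ have a common finite value $\gamma$. The tie is \emph{strict} if
\begin{equation}\label{eq:strict}
\min\{e_m(A),e_{m-1}(Abc)\}>\gamma>\max\{e_{m+1}(A),e_m(Abc)\}.
\end{equation}
\end{definition}

By (T1) and (TS), each sequence $e_m(A)$ is nonincreasing and eventually zero. So a profile determines modules $M(A)$.

\begin{theorem}\label{thm:axioms}
If $\kappa\neq\F_2$, the matroids over $R$ are exactly the profiles. If $\kappa=\F_2$, they are exactly the profiles without strict ties.
\end{theorem}

The proof is in Appendix~\ref{app:axioms}.

\begin{example}\label{ex:F2}
For $\gamma>0$, the modules
\[M(\emptyset)=R\oplus R/I_\gamma,\qquad M(1)=M(2)=R/I_{2\gamma},\qquad M(12)=R/I_\gamma\]
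form a profile with a strict tie at $m=1$. Take $R=\Z_{(2)}$ and $\gamma=1$. The elements of $M(\emptyset)$ with quotient $\Z/4$ are the unit multiples of $(2,1)$. The quotient by two of them is again $\Z/4$, so $M$ is not a matroid over $R$.
\end{example}

\begin{corollary}\label{cor:stable}
For every profile $M$ there is a torsion module $N$ such that $A\mapsto M(A)\oplus N$ is a matroid over $R$.
\end{corollary}

\begin{proof}
Let $N=\bigoplus R/I_\gamma$, the sum being over all finite positive values $\gamma$ among the $e_m(A)$. Adding $N$ gives a profile, as one sees by applying Theorem~\ref{thm:axioms} to a valuation ring with value group $\Gamma$ and infinite residue field. All the new modules have the same set of finite positive invariants $e_m$. This excludes \eqref{eq:strict}.
\end{proof}

Let $t$ be essential of generic rank $r$. If $t_i(A)$ is finite, then $j=|A|+i-r$ is nonnegative. We treat $i$ and $j$ symmetrically, writing
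\[s(i,j)=r+j-i,\qquad t^{i,j}(A)=t_i(A)\quad\text{for }|A|=s(i,j).\]
The \emph{dual} of $t$ is defined by $(t^*)^{j,i}(E\setminus A)=t^{i,j}(A)$. Duality replaces $\uM$ by its dual, exchanges the two inequalities of (T1), and preserves (T2), ties and strictness. So $t^*$ is an essential profile of generic rank $n-r$.

\section{Three-term relations}\label{sec:three}

We use two facts about valuated matroids $v:\binom S\rho\to\Gamma\cup\{\infty\}$, both from \cite[\S5.2]{Murota}.
\begin{enumerate}
\item[(V1)] A function $v$ is a valuated matroid if and only if its \emph{support} $v^{-1}(\Gamma)$ is the set of bases of a matroid and every
\[\min\{v(Abc)+v(Ade),\ v(Abd)+v(Ace),\ v(Abe)+v(Acd)\}\]
vanishes. We call this the \emph{three-term relation} on $\{b,c,d,e\}$.
\item[(V2)] Given a valuated matroid $v$ on $S$ and a bipartite graph on $S\sqcup S'$, the function $B'\mapsto\min\{v(B):B\text{ can be matched bijectively to }B'\}$ is a valuated matroid on $S'$, unless it is identically infinite.
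\end{enumerate}
These are stated in \cite{Murota} for real values. They hold for any $\Gamma$: a counterexample depends on the signs of finitely many elements of $\Gamma$, and any finitely generated subgroup containing these has a homomorphism to $\R$ preserving their signs.

Valuated matroids $q$ and $p$ of ranks $s-1$ and $s$ are \emph{incident} if every
\[\min\{p(Abc)+q(Ad),\ p(Abd)+q(Ac),\ p(Acd)+q(Ab)\}\]
vanishes. In our applications the support of $q$ is the truncation of that of $p$, or that of $p$ is the elongation of that of $q$. By (V1), $p$ and $q$ are then the deletion and contraction of one element of a valuated matroid, so this is the usual notion of incidence.

The next lemma is the familiar change of base point for $0$-hyperbolic spaces, with infinite values allowed.

\begin{lemma}\label{lem:base}
Let $P:\binom S2\to\Gamma\cup\{\infty\}$ and $o\in S$. Suppose that some $P(ox)$ is finite, and that the three-term relation holds on every quadruple containing $o$. Then it holds on every quadruple.
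\end{lemma}

\begin{proof}
Split $S-o$ into the set $J$ where $P(ox)$ is finite and its complement $J'$. The relations containing $o$ show that $P(yy')=\infty$ for $y,y'\in J'$. They also show that, for $y\in J'$, the difference $P(yx)-P(ox)$ is independent of $x\in J$. So the relation on a quadruple with one element in $J'$ follows from a relation containing $o$. If two elements are in $J'$, one term is infinite and the others are equal. If more are, all terms are infinite.

For a quadruple in $J$, subtract $P(ox)+P(oy)$ from each $P(xy)$. Now the minimum of $P$ on every triangle vanishes. Let $\gamma$ be the least of the six values, which we may assume finite. The condition $P(xy)>\gamma$ partitions the four points into at least two classes. If some class is a singleton, the relation reduces to that on the opposite triangle. Otherwise two terms equal $2\gamma$.
\end{proof}

Parts (a) and (b) of the next lemma are close to \cite[Proposition~7.8]{FM19}; see also \cite[Proposition~1.1]{GRSU}.

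\begin{lemma}\label{lem:smith}
Let $v$ be a valuated matroid of rank $\rho$ on $S$ with $\min v=0$, and put $T_i(A)=\min\{v(B):|B\setminus A|\leq i\}$.
\begin{enumerate}
\item[(a)] For any finite sets $G$ and $Z$, the function $A\sqcup G'\sqcup Z'\mapsto T_{|G'|}(A)$ on the subsets of $S\sqcup G\sqcup Z$ of size $\rho+|Z|$ is a valuated matroid.
\item[(b)] $T$ is a profile, and hence so are its minors $A\mapsto T(A\cup C)$.
\item[(c)] If $v$ is given by the valuations of the maximal minors of vectors $x_a$ generating $R^\rho$, then $T_i(A)=t_i(R^\rho/\langle x_a:a\in A\rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add $|Z|$ coloops to $v$. Join each of them to all of $S\sqcup G\sqcup Z$, and join each $a\in S$ to its own copy and to all of $G$. Now apply (V2).

(b) Axioms (TM) and (TS) are clear. Take $G$ and $Z$ large in (a), with $g,g'\in G$ and $z,z'\in Z$. The three-term relations on $\{b,g,z,z'\}$ and $\{b,g,g',z\}$ are the two inequalities of (T1), and those on $\{b,c,g,z\}$ are (T2). The instances of the axioms in which $|A|+i$ is too small to arise in this way hold trivially by (TM).

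(c) Use coordinates in a basis $B_0$ with $v(B_0)=0$. The minors of size $\rho-i$ of the vectors in $A$ are the determinants formed from $\rho-i$ of these vectors and $i$ vectors of $B_0$. By Laplace expansion, every determinant with at least $\rho-i$ columns from $A$ is an $R$-linear combination of those minors.
\end{proof}

The following relations were obtained in \cite[\S3]{FM19}. We give a short direct proof.

\begin{proposition}\label{prop:D}
In any profile, the following minima vanish:
\begin{gather}
\min\{t_i(Abc)+t_i(Ad),\ t_i(Abd)+t_i(Ac),\ t_i(Acd)+t_i(Ab)\},\tag{D3}\\
\min\{t_i(Abc)+t_{i+1}(Ad),\ t_i(Abd)+t_{i+1}(Ac),\ t_i(Acd)+t_{i+1}(Ab)\},\tag{D3$'$}\\
\min\{t_i(Abc)+t_i(Ade),\ t_i(Abd)+t_i(Ace),\ t_i(Abe)+t_i(Acd)\}.\tag{D4}
\end{gather}
\end{proposition}

\begin{proof}
We use descending induction on $i$, starting from (TS). On $\{b,c,d,g,z\}$ put
\[P(bc)=t_{i+1}(Ad),\quad P(bg)=t_i(Acd),\quad P(bz)=t_{i+1}(Acd),\quad P(gz)=t_i(Abcd),\]
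and symmetrically in $b,c,d$. The relations containing $z$ are (T2), and (D3) for $i+1$. If $P(gz)$ is finite, Lemma~\ref{lem:base} gives (D3$'$) for $i$. Otherwise all terms of (D3$'$) are infinite.

Next put $P(xy)=t_i(Axy)$, $P(xg)=t_{i+1}(Ax)$, $P(xz)=t_i(Ax)$ and $P(gz)=t_{i+1}(A)$ for $x,y\in E\setminus A$. The relations containing $g$ are (T2) and (D3$'$), so Lemma~\ref{lem:base} gives (D3) and (D4). If every $P(gx)$ is infinite, these hold trivially.
\end{proof}

From now on we fix $r,k,\ell$. Let $\mathcal P$ be the set of essential profiles of generic rank $r$ with $t_{r+k}(\emptyset)=t_\ell(E)=0$. Then $\Mat(r,n;k,\ell)$ is the set of matroids over $R$ in $\mathcal P$. By (T1), the module $M(\emptyset)$ needs between $0$ and $n$ more generators than $M(E)$. So after decreasing $k$ or $\ell$, which does not change $\mathcal P$, we may and do assume $0\leq r+k-\ell\leq n$. Put
\[\Omega=\{(i,j):0\leq i\leq\ell,\ 0\leq j\leq k,\ 0\leq s(i,j)\leq n\}.\]
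The first formula below is \cite[Corollary~4.6]{FM19}.

\begin{lemma}\label{lem:outside}
For $t\in\mathcal P$ we have
\begin{equation}\label{eq:outside}
\begin{aligned}
t^{i+1,j}(A)&=\min_{b\notin A}t^{i,j}(Ab)&&\text{if }i\geq\ell\text{ and }A\neq E,\\
t^{i,j+1}(A)&=\min_{a\in A}t^{i,j}(A-a)&&\text{if }j\geq k\text{ and }A\neq\emptyset.
\end{aligned}
\end{equation}
Hence $t$ is determined by $t|_\Omega=(t^{i,j})_{(i,j)\in\Omega}$, and $\min t^{\ell,k}=0$.
\end{lemma}

\begin{proof}
By duality it is enough to prove the first formula. Summing (T1) gives $t_{i+1}(A)\leq t_i(Ab)$. For the reverse inequality assume that $t_{i+1}(A)$ is finite, and use descending induction on $|A|$. If $|A|=n-1$, use $t_i(E)=0$. Otherwise choose $b$ minimising $t_{i+1}(Ab)$, and by induction choose $c$ with $t_i(Abc)=t_{i+1}(Ab)$. Then (T2) gives
\[t_{i+1}(Ab)+t_{i+1}(A)\geq t_{i+1}(Ab)+\min\{t_i(Ab),t_i(Ac)\},\]
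as required.

Since $0\leq s(\ell,k)\leq n$, one of the formulas computes each $t^{i,j}$ with $(i,j)\notin\Omega$ from an earlier one. Both preserve the least entry, so (TS) gives $\min t^{\ell,k}=0$.
\end{proof}

\section{Tapestries}\label{sec:tap}

\subsection{Equations}
A \emph{square} is a pair $(i,j)\in\Omega$ with $i<\ell$, $j<k$ and $0<s(i,j)<n$. The number of squares is
\[D=k\ell-\binom{\max(0,\ell-r)+1}2-\binom{\max(0,k-n+r)+1}2.\]
Consider the variety of families $(V^{i,j})_{(i,j)\in\Omega}$ of subspaces of $K^n$ with $\dim V^{i,j}=s(i,j)$ and $V^{i+1,j}\subset V^{i,j}\subset V^{i,j+1}$. The spaces with $ij=0$ form a partial flag, and each square adds the choice of $V^{i+1,j+1}$ from a pencil. So this variety is a bundle of $D$-dimensional Bott-Samelson varieties over a partial flag variety.

We now define its tropical counterpart. Let $p^{i,j}$ be a valuated matroid on $E$ of rank $s(i,j)$ for each $(i,j)\in\Omega$. At a square $(i,j)$ of rank $s=s(i,j)$ we abbreviate
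\[p=p^{i,j},\qquad q=p^{i+1,j},\qquad u=p^{i,j+1},\qquad p'=p^{i+1,j+1}.\]
For a triple $\tau=(A,b,c)$ with $|A|=s-1$, put
\[X_\tau=q(A)+u(Abc),\qquad Y_\tau=p(Ab)+p'(Ac),\qquad Y'_\tau=p(Ac)+p'(Ab).\]
We consider four conditions.
\begin{enumerate}
\item[(S)] For some matroid $\uM$ of rank $r$, each $p^{i,j}(A)$ is finite exactly when $\cork A\leq i$.
\item[(I)] Any two members with neighbouring indices in $\Omega$ are incident.
\item[(P)] At every square, $\min\{X_\tau,Y_\tau,Y'_\tau\}$ vanishes for all $\tau$.
\item[(Q)] At every square, $\min\{X_\tau+Y_\upsilon,\ X_\tau+Y'_\upsilon,\ X_\upsilon+Y_\tau,\ X_\upsilon+Y'_\tau\}$ vanishes for all $\tau$ and $\upsilon$.
\end{enumerate}
Condition (S) says that $p^{0,0}$ has support $\uM$, that increasing $i$ truncates the support, and that increasing $j$ elongates it. For subspaces, the binomials in Pl\"ucker coordinates corresponding to $Y_\tau,Y'_\tau$ are a common multiple of the monomials corresponding to $X_\tau$. Eliminating the multiplier gives quartic equations of the variety above, and (Q) is their tropicalisation.

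\begin{definition}
A \emph{tapestry} is a family satisfying (S), (I) and (P). A \emph{shift} adds $\lambda_i+\mu_j$ to each $p^{i,j}$, for some $\lambda_i,\mu_j\in\Gamma$. Let $\mathcal T=\mathcal T(r,n;k,\ell)$ be the set of tapestries modulo shifts.

Let $\mathcal B=\mathcal B(r,n;k,\ell)$ be the set of families $L=(L^{i,j})$ of tropical linear spaces, that is, of valuated matroids up to additive constants, satisfying (S), (I) and (Q). A square is \emph{exceptional} for $L$ if $L^{i,j}=L^{i+1,j+1}$. We write $\ex(L)$ for the number of exceptional squares.
\end{definition}

\begin{proposition}\label{prop:scalars}
Forgetting the constants defines a surjection $\mathcal T\to\mathcal B$. Its fibre over $L$ is in bijection with $\Gamma_{\geq0}^{\ex(L)}$.
\end{proposition}

\begin{proof}
Fix a family satisfying (S) and (I), and add a constant $c_{i,j}$ to each $p^{i,j}$. Condition (P) at a square becomes the vanishing of all $\min\{\sigma+X_\tau,Y_\tau,Y'_\tau\}$, where
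\[\sigma=c_{i+1,j}+c_{i,j+1}-c_{i,j}-c_{i+1,j+1}.\]
The $D$ values $\sigma$ can be prescribed freely, by solving for the $c_{i,j}$ in decreasing order of $i+j$. They are all zero exactly when $c_{i+1,j}-c_{i,j}$ is independent of $j$, that is, when $c$ is a shift. So the classes of tapestries over our family are parametrised by the product, over the squares, of the sets $\Sigma$ of admissible values of $\sigma$.

Fix a square. By (S) and submodularity of rank, $X_\tau$ is finite exactly when one of $Y_\tau,Y'_\tau$ is. This happens for at least one $\tau$, and the other triples impose nothing in (P) or (Q). For finite $X_\tau$, the admissible set is the point $\min\{Y_\tau,Y'_\tau\}-X_\tau$ if $Y_\tau\neq Y'_\tau$, and the ray $\{\sigma\geq Y_\tau-X_\tau\}$ otherwise. Condition (Q) for $\tau$ and $\upsilon$ says precisely that their two sets meet. Finitely many points and upward rays have a common element if and only if they meet pairwise. Thus $\Sigma$ is nonempty exactly when (Q) holds.

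In that case $\Sigma$ is a ray if $Y_\tau=Y'_\tau$ for all $\tau$, and a point otherwise. If the square is exceptional, these equalities hold. Conversely, suppose that they hold and that $p(Ab)$ is finite. Then $p'(Ab)$ and $p'(Ac)$ are finite by (S), so $p(Ac)$ is finite and $(p'-p)(Ab)=(p'-p)(Ac)$. Any two $s$-sets are connected by single exchanges, so $p'-p$ is constant.
\end{proof}

\subsection{The tower}
Tapestries can be built one square at a time.

\begin{proposition}\label{prop:tower}
Let $p$ be a valuated matroid of rank $s$ with support $\underline N$, where $0<s<n$. Let $q$ and $u$ be valuated matroids incident to $p$, supported on the truncation and the elongation of $\underline N$ respectively. Consider the functions $p'$ on $\binom Es$ which satisfy {\rm(P)} and are supported on the sets of rank at least $s-1$ in $\underline N$. They form a nonempty tropically convex set, and each is a valuated matroid incident to $q$ and $u$.
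\end{proposition}

\begin{proof}
Tropical convexity holds because (P) is tropically affine in $p'$.

Let $C$ be a circuit of $\underline N$ and let $a\in C$. Suppose that $Ac$ and $Ad$ are bases with $C-a\subseteq A$. Then $p(Aa)=\infty$, so the incidence of $p$ and $u$ gives $u(Aac)+p(Ad)=u(Aad)+p(Ac)$. The bases containing $C-a$ are connected by such exchanges. Hence there is a constant $h(C,a)\in\Gamma$ with
\begin{equation}\label{eq:u}
u(B)=p(B-a)+h(C,a)\qquad\text{for all }B\supseteq C\text{ with }|B|=s+1.
\end{equation}
Both sides are infinite if $B$ does not span.

If neither $Ab$ nor $Ac$ is a basis, all terms of (P) are infinite. If only $Ac$ is a basis, (P) reads $p(Ac)+p'(Ab)=q(A)+u(Abc)$. By \eqref{eq:u}, these equations together are equivalent to
\begin{equation}\label{eq:pp}
p'(B)=q(B-a)+h(C,a)\qquad\text{for all }a\in C\subseteq B\text{ with }|B|=s.
\end{equation}
Here both sides are infinite if $B$ has rank less than $s-1$.

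The prescription \eqref{eq:pp} is consistent. Indeed, let $B$ have rank $s-1$, let $a,a'$ lie in its unique circuit, and choose $c$ so that $Bc$ spans. Since $p(B)=\infty$, the incidence of $q$ and $p$ gives
\[q(B-a)+p(Bc-a')=q(B-a')+p(Bc-a).\]
By \eqref{eq:u} applied to $Bc$, the right side of \eqref{eq:pp} is the same for $a$ and $a'$. Now define $p'$ by \eqref{eq:pp} on dependent sets, and by $p'=p-\delta$ on bases. For large $\delta\in\Gamma$ the remaining instances of (P) hold, so a solution exists.

Let $p'$ be any solution, and consider an incidence relation between $p'$ and $u$ with common set $A$. If $A$ contains a circuit $C\ni a$, then \eqref{eq:u} and \eqref{eq:pp} turn it into an incidence relation between $q$ and $p$ with common set $A-a$. If $A$ is independent, put
\[P(xy)=u(Axy),\quad P(xg)=p'(Ax),\quad P(xz)=p(Ax),\quad P(gz)=q(A)<\infty,\]
and apply Lemma~\ref{lem:base} with base point $z$. The incidence relations between $q$ and $p'$ follow by duality.

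Finally, consider a three-term relation for $p'$ with common set $A$. If $A$ is dependent, \eqref{eq:pp} reduces it to a relation for $q$. If $A$ is independent, some $q(Ax)$ is finite, and we apply Lemma~\ref{lem:base} with base point $g$ to $P(xy)=p'(Axy)$ and $P(xg)=q(Ax)$. The support of $p'$ is the truncation of the elongation of $\underline N$, so (V1) completes the proof.
\end{proof}

\begin{corollary}\label{cor:extend}
Every family of valuated matroids indexed by $\{(i,j)\in\Omega:ij=0\}$ and satisfying {\rm(S)} and {\rm(I)} extends to a tapestry.
\end{corollary}

\begin{proof}
Define the remaining $p^{i,j}$ in increasing order of $i+j$. If $0<s(i,j)<n$, apply Proposition~\ref{prop:tower} to the square $(i-1,j-1)$. Otherwise $p^{i,j}$ is a single scalar, which can be chosen freely.
\end{proof}

\section{Parameter spaces}\label{sec:par}

\subsection{The exact description}
For $t\in\mathcal P$, the family $t|_\Omega$ is a tapestry, by (TM), (T2), Proposition~\ref{prop:D} and (V1). Let $\pi(t)\in\mathcal B$ be its family of tropical linear spaces. The projection in \cite{FM19} also records the spaces indexed outside $\Omega$. By \eqref{eq:outside} these are explicit functions of $\pi(t)$. So the two projections have the same fibres, and the image of theirs is the graph of these functions over the image of $\pi$.

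The remaining coordinates measure the slack in (T1). We use the terms
\begin{align*}
\text{\emph{$\alpha$-gap of level $i$} for }&\ e_{i+1}(Ab)-e_{i+2}(A),\ \text{ where }t_i(Ab)<\infty;\\
\text{\emph{$\beta$-gap of level $|A|+i-r$} for }&\ e_{i+1}(A)-e_{i+1}(Ab),\ \text{ where }t_i(A)<\infty.
\end{align*}
Given (TM), axiom (T1) says that all gaps are nonnegative. There are gaps of both kinds at every level, as one sees by taking $Ab=E$ or $A=\emptyset$. Let $\alpha_i(t)$ be the least $\alpha$-gap of level $i$, and $\beta_j(t)$ the least $\beta$-gap of level $j$. Define
\[\Phi:\mathcal P\to\mathcal T\times\Gamma_{\geq0}^{k+\ell},\qquad \Phi(t)=\big([t|_\Omega],\ \alpha_0,\ldots,\alpha_{\ell-1},\ \beta_0,\ldots,\beta_{k-1}\big).\]

\begin{theorem}\label{thm:main}
Let $R$ be any valuation ring.
\begin{enumerate}
\item[(a)] If $\kappa\neq\F_2$, then $\Phi$ is a bijection from $\Mat(r,n;k,\ell)$ to $\mathcal T\times\Gamma_{\geq0}^{k+\ell}$.
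\item[(b)] If $\kappa\neq\F_2$, then $\pi$ maps $\Mat(r,n;k,\ell)$ onto $\mathcal B$. The fibre over $L$ is in piecewise linear bijection with $\Gamma_{\geq0}^{k+\ell+\ex(L)}$. When $\Gamma=\R$, it is a convex polyhedron of dimension exactly $k+\ell+\ex(L)$.
\item[(c)] If $\kappa=\F_2$, then $\Phi$ is injective on $\Mat(r,n;k,\ell)$. Over each class in $\mathcal T$ its image is a union of faces of $\Gamma_{\geq0}^{k+\ell}$, possibly empty. Namely, let $t^0$ be the unique profile in $\mathcal P$ over this class whose $k+\ell$ coordinates are zero. A point $(\alpha,\beta)$ lies in the image if and only if every tie of $t^0$ has an equality among the four inequalities \eqref{eq:strict} which is either an $\alpha$-gap of level $i$ with $i\geq\ell$ or $\alpha_i=0$, or a $\beta$-gap of level $j$ with $j\geq k$ or $\beta_j=0$.
\end{enumerate}
\end{theorem}

The main task is to produce a profile from a tapestry $p$. Let $G$ and $Z$ be sets of sizes $\ell$ and $k$. Define a function on the $(r+k)$-subsets of $S=E\sqcup G\sqcup Z$ by
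\[v_p(A\sqcup G'\sqcup Z')=p^{|G'|,\,k-|Z'|}(A).\]
Call $p$ \emph{steep} if the following hold:
\begin{itemize}
\item $v_p$ is a valuated matroid, and $\min p^{\ell,k}=0$;
\item whenever $i'\leq i$, $j'\leq j$ and $(i',j')\neq(i,j)$, each entry of $p^{i',j'}$ is at least as large as each finite entry of $p^{i,j}$.
\end{itemize}

\begin{lemma}\label{lem:steep}
Every tapestry has a steep shift.
\end{lemma}

\begin{proof}
First normalise so that $\min p^{\ell,k}=0$. Let $\delta\geq0$ bound the difference of any two finite entries of the tapestry, and shift by
\[\lambda_i=2\delta\binom{\ell-i+1}2,\qquad\mu_j=2\delta\binom{k-j+1}2.\]
These sequences end at zero, decrease by at least $2\delta$ at each step, and have second differences $2\delta$. It remains only to check (V1) for $v_p$. Its support is a matroid, by (S) and Lemma~\ref{lem:smith}(a) applied to the zero valuation on $\uM$.

Consider the three-term relation on a quadruple. If the quadruple meets each of $G$ and $Z$ at most once, this is a three-term relation for some $p^{i,j}$, or an instance of (I) or (P). If it has at least three elements in $G$, or at least three in $Z$, the three terms are equal.

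Otherwise it has exactly two elements in one of $G$ and $Z$. The two terms which separate these elements are equal. If the third term is finite then so are these two, because the support is a matroid. Before the shift, the third term was smaller than them by at most $2\delta$. The shift added at least $2\delta$ more to it than to them. So the relation holds.
\end{proof}

\begin{lemma}\label{lem:fromsteep}
If $p$ is steep, then $p=t|_\Omega$ for some $t\in\mathcal P$.
\end{lemma}

\begin{proof}
We have $\min v_p=0$. By Lemma~\ref{lem:smith}(b), we obtain a profile on $E$ by setting
\[t_i(A)=T_i(A\cup Z)=\min\{p^{i',j'}(B):(i',j')\in\Omega,\ |B\setminus A|+i'\leq i\}.\]
If a term of this minimum is finite, then $\cork A\leq|B\setminus A|+\cork B\leq i$. Conversely, if $\cork A\leq i$, then some basis $B$ of $\uM$ gives a finite term with $i'=j'=0$. So $t$ is essential, with matroid $\uM$. Also $t_\ell(E)=t_{r+k}(\emptyset)=\min v_p=0$, so $t\in\mathcal P$.

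Let $(i,j)\in\Omega$ and $|A|=s(i,j)$. Each term of the minimum has $i'\leq i$ and $j'=|B|+i'-r\leq j$. The only term with $(i',j')=(i,j)$ is $p^{i,j}(A)$. If this is finite, steepness makes it the least term. If it is infinite, then $\cork A>i$ and all terms are infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\Phi$ is a bijection on $\mathcal P$, for every $R$.

Call a shift \emph{reduced} if $\lambda_i=0$ for $i\geq\ell$ and $\mu_j=0$ for $j\geq k$. We let it act on a whole profile $t\in\mathcal P$, adding $\lambda_i+\mu_j$ to every $t^{i,j}$. This preserves (TM), (TS), (T2), the formulas \eqref{eq:outside}, and the conditions $t_\ell(E)=t_{r+k}(\emptyset)=0$. The effect on gaps is to add
\begin{equation}\label{eq:gaps}
\lambda_i-2\lambda_{i+1}+\lambda_{i+2}\qquad\text{and}\qquad\mu_j-2\mu_{j+1}+\mu_{j+2}
\end{equation}
to every $\alpha$-gap of level $i$ and to every $\beta$-gap of level $j$, respectively. These quantities are zero for $i\geq\ell$ and for $j\geq k$. The remaining $k+\ell$ of them can be prescribed arbitrarily, and they determine the shift. So each point of $\Gamma_{\geq0}^{k+\ell}$ is the vector of coordinates $(\alpha,\beta)$ of exactly one reduced shift of $t$. That shift satisfies (T1), and so it lies in $\mathcal P$.

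By Lemmas~\ref{lem:steep} and~\ref{lem:fromsteep}, every class in $\mathcal T$ comes from some $t\in\mathcal P$. Hence $\Phi$ is surjective. Suppose that $t,t'\in\mathcal P$ have the same class. Both $t^{\ell,k}$ and $t'^{\ell,k}$ have least entry zero, so $t|_\Omega$ and $t'|_\Omega$ differ by a reduced shift. By Lemma~\ref{lem:outside}, so do $t$ and $t'$. If their coordinates $(\alpha,\beta)$ agree, this shift is zero. Hence $\Phi$ is injective.

Part (a) now follows from Theorem~\ref{thm:axioms}. Combining it with Proposition~\ref{prop:scalars} gives the surjectivity and the bijection in (b). Parametrise the fibre by constants $c_{i,j}$, as in the proof of that proposition, with $c_{\ell,k}$ fixed by $\min t^{\ell,k}=0$. By \eqref{eq:outside}, every finite entry of $t$ is an affine function of $c$. The coordinates on the orthant are the values $\sigma-\min\Sigma$ at the exceptional squares, which are affine in $c$, and the $\alpha_i$ and $\beta_j$, which are minima of affine functions. The fibre is cut out by the conditions $\sigma\in\Sigma$, $\alpha_i\geq0$ and $\beta_j\geq0$. So for $\Gamma=\R$ it is a convex polyhedron, of the same dimension as the orthant.

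For (c), note that a shift does not change the set of ties. Each of the four inequalities \eqref{eq:strict} either holds because one side is infinite, or says that a gap is positive. By \eqref{eq:gaps}, the gaps of the profile with coordinates $(\alpha,\beta)$ are those of $t^0$, increased by $\alpha_i$ at levels $i<\ell$ and by $\beta_j$ at levels $j<k$. So the stated condition says that no tie is strict, and Theorem~\ref{thm:axioms} applies. The condition depends only on which coordinates are zero, and it survives setting more of them to zero. It therefore defines a union of faces.
\end{proof}

\subsection{Flags}
An essential matroid $M$ over $R$ of generic rank $r$ has a distinguished complete flag of tropical linear spaces. Its member of rank $s$ is the class of $t^{r-s,0}$ for $s\leq r$, and of $t^{0,s-r}$ for $s\geq r$. Question~7.9 of \cite{FM19} asks whether every complete flag arises in this way.

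\begin{theorem}\label{thm:flags}
Let $R$ be any valuation ring and let $0\leq r\leq n$. A complete flag $(p_0,\ldots,p_n)$ is the distinguished flag of an essential matroid over $R$ of generic rank $r$ if and only if there is a matroid $\uM$ of rank $r$ such that $p_s$ is supported on the independent $s$-sets of $\uM$ for $s\leq r$, and on its spanning $s$-sets for $s\geq r$.
\end{theorem}

\begin{proof}
Necessity is (TM). For sufficiency take $\ell=r$ and $k=n-r$. By Corollary~\ref{cor:extend} the flag extends to a tapestry, and by Lemmas~\ref{lem:steep} and~\ref{lem:fromsteep} it comes from a profile. By Corollary~\ref{cor:stable}, adding a torsion module $N$ gives a matroid over $R$. Each finite entry of the distinguished flag is the length of the torsion part of some $M(A)$. So adding $N$ changes all these entries by the same constant.
\end{proof}

In particular, every flag with finite coordinates occurs, for every $r$. On the other hand, the flag on three elements with $p_1$ supported on $\{1\}$ and $p_2$ supported on $\{1,2\}$ occurs for no $r$.

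\subsection{Further observations}
The largest fibres in Theorem~\ref{thm:main}(b) have dimension $k+\ell+D$. One of them lies over the point of $\mathcal B$ with all coordinates zero. So the bound in \cite[Theorem~7.3]{FM19}, read as $k+\ell$ plus the number of squares, is attained. The quartics (Q) cannot be omitted: \cite[Example~7.7]{FM19} is a square which satisfies (S) and (I) but admits no value of $\sigma$.

The hypothesis $\kappa\neq\F_2$ in parts (a) and (b) cannot be removed. Take $(r,n,k,\ell)=(2,4,0,0)$ and $\gamma>0$. Put $p(ab)=\gamma+w_a+w_b$, where $w=(0,0,-\gamma,\gamma)$. The only profile over $p$ is the profile $T$ of Lemma~\ref{lem:smith}. Contracting $4$ and deleting $3$ gives Example~\ref{ex:F2}. So $\pi$ is not surjective when $\kappa=\F_2$.

Lastly we ask when the whole parameter space comes from linear algebra. The following theorem is proved in Appendix~\ref{app:real}. We leave open the case of three elements with $|\kappa|\leq3$.

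\begin{theorem}\label{thm:real}
Suppose that $R$ is not a field and that $|\kappa|\geq4$. Then every matroid over $R$ on $n$ elements is realisable if and only if $n\leq3$.
\end{theorem}

\appendix
\section{Proofs from Section~\ref{sec:prof}}\label{app:axioms}

\begin{lemma}\label{lem:dualreal}
A realisable assignment $M$ is a profile. If it is essential, its dual is realisable.
\end{lemma}

\begin{proof}
Write $M(\emptyset)=R^\rho/\langle Z\rangle$ with $Z$ linearly independent. Lift the elements $x_a$ to $R^\rho$, and let $G$ be the standard basis. These vectors define a valuated matroid $v$ on $S=E\sqcup G\sqcup Z$. By Lemma~\ref{lem:smith}, we have $t_i(A)=T_i(A\cup Z)$, and this is a profile.

In the essential case $|Z|=\rho-r$. For a $\rho$-set $B$, the condition $|B\setminus(A\cup Z)|\leq i$ is then equivalent to
\[\big|(S\setminus B)\setminus\big((E\setminus A)\cup G\big)\big|\leq|A|+i-r.\]
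So $t^*$ arises in the same way from the dual valuated matroid $v^*$, with $G$ and $Z$ exchanged. The orthogonal complement realises $v^*$ over $K$. In the coordinates of a basis of valuation zero, the realising vectors generate the standard lattice, so Lemma~\ref{lem:smith}(c) applies.
\end{proof}

We next compute a quotient by one element. Let $a_m\geq b_m\geq a_{m+1}$, for $m\geq1$, be eventually zero sequences with $a_2<\infty$. Let $N=\bigoplus R\epsilon_m$, where $\epsilon_m$ has annihilator $I_{a_m}$. Put $\xi_m=\sum_{h\geq m}(b_h-a_{h+1})$, which is finite for $m\geq2$.

Consider $x=\sum x_m\epsilon_m$ with $\val x_m\geq\xi_m$ for all $m$. An index $m$ is \emph{exact} if $\val x_m=\xi_m$. The \emph{covered} indices form the least set with the following properties:
\begin{itemize}
\item $m$ is covered if it is exact or $a_m=0$;
\item $m$ is covered if $m-1$ is covered and $b_{m-1}=a_m$;
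\item $m$ is covered if $m+1$ is covered and $b_m=a_m$.
\end{itemize}

\begin{lemma}\label{lem:one}
If every index is covered, then $N/\langle x\rangle\cong\bigoplus R/I_{b_m}$. If every index is exact, the generators $\epsilon'_m$ of these summands can be chosen so that the image of $\sum y_m\epsilon_m$ is $\sum(y_m-y_{m+1}x_m/x_{m+1})\epsilon'_m$.
\end{lemma}

\begin{proof}
Suppose that every index is exact. Choose $\rho\geq2$ with $a_\rho=0$, and present $N$ on $\epsilon_1,\ldots,\epsilon_\rho$. We have $\xi_{m-1}-\xi_m=b_{m-1}-a_m\geq0$. So $\epsilon'_1=\epsilon_1$ and $\epsilon'_m=\epsilon_m+(x_{m-1}/x_m)\epsilon'_{m-1}$ define a new basis of $R^\rho$. In this basis $x=x_\rho\epsilon'_\rho$, where $x_\rho$ is a unit. The defining relations become $\varpi^{a_1}\epsilon'_1=0$ and
\[\varpi^{a_m}\epsilon'_m=\varpi^{a_m}(x_{m-1}/x_m)\,\epsilon'_{m-1}\qquad(m\geq2).\]
The coefficient on the right has valuation $b_{m-1}$. Set $\epsilon'_\rho=0$ and descend in $m$, using $a_m\geq b_m$. The relations become $I_{b_m}\epsilon'_m=0$ for $m<\rho$. The formula for the image is the change of basis.

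In general we make the indices exact one at a time. If $a_m=0$, replace $x_m$ by $1$. Otherwise let $m$ be inexact. If $m-1$ is exact and $b_{m-1}=a_m$, apply the automorphism $\epsilon_{m-1}\mapsto\epsilon_{m-1}+\epsilon_m$. If $m+1$ is exact and $b_m=a_m$, apply $\epsilon_{m+1}\mapsto\epsilon_{m+1}+\varpi^{a_m-a_{m+1}}\epsilon_m$. Each of these makes $m$ exact and fixes the other coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axioms}]
A matroid over $R$ satisfies (TM), as one sees by tensoring with $K$. It satisfies (T1) and (T2) by Lemma~\ref{lem:dualreal}. It remains to decide which profiles on at most two elements are realisable. On $\{1,2\}$ we write $a_m,b_m,c_m,d_m$ for the invariants $e_m$ of the sets $\emptyset,1,2,12$ respectively.

\smallskip\noindent\emph{Necessity.}
Suppose that $x=\sum x_h\epsilon_h$ and $y=\sum y_h\epsilon_h$ realise a profile with a strict tie at $m$, of value $\gamma$. We show that $\kappa\neq\F_2$. Adjoin two zero summands on which $(x_h,y_h)$ equals $(1,0)$ and $(0,1)$. For $\eta\in\Gamma_{\geq0}$ put
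\[f_\eta(A)=t_0\big(M(A)/I_\eta M(A)\big)=\sum_h\min\{e_h(A),\eta\},\qquad W_h=(x_h,y_h)/\varpi^{\min\{a_h,\eta\}}.\]
Expanding maximal minors shows that the three numbers
\[f_\eta(1)-f_\eta(\emptyset),\qquad f_\eta(2)-f_\eta(\emptyset),\qquad f_\eta(12)-f_\eta(\emptyset)\]
are the least valuations of a first coordinate of some $W_h$, of a second coordinate, and of a determinant $\det(W_h,W_{h'})$. At $\eta=\gamma$, the tie says that the third is the sum of the first two. Rescale the two coordinates so that all three are zero there. The reductions of the $W_h$ then span $\kappa^2$. Let $P^+$ and $P^-$ be the spans of those with $h\leq m$ and $h>m$ respectively.

Choose $\varepsilon>0$ so that $\gamma\pm\varepsilon$ lie weakly between the bounds in \eqref{eq:strict}. Moving $\eta$ to $\gamma\pm\varepsilon$ changes the valuation of $W_h$ by $\mp\varepsilon$ for $h\leq m$, and leaves the other $W_h$ fixed. By the formula for $f_\eta$, our three numbers become $(-\varepsilon,-\varepsilon,-\varepsilon)$ at $\gamma+\varepsilon$, and $(0,0,\varepsilon)$ at $\gamma-\varepsilon$. The former shows that $P^+$ is a line other than the two axes, and the latter shows the same for $P^-$. These lines are distinct, so $\kappa^2$ contains at least four lines.

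\smallskip\noindent\emph{Sufficiency when $\kappa\neq\F_2$.}
After removing a common free summand we may assume that the profile is essential. By Lemma~\ref{lem:dualreal} we may also assume $r\leq1$. The case of one element is then Lemma~\ref{lem:one}. For two elements we may assume $b_1<\infty$, exchanging them if necessary.

Choose $x$ with every index exact for $(a,b)$, so that $\val x_m=t_{m-1}(1)-t_m(\emptyset)$. We look for $y$ with $y_m=s_mx_m$, where $s_m\in K$. By Lemma~\ref{lem:one}, its image in $N/\langle x\rangle$ has coordinates $x_m(s_m-s_{m+1})$. Put
\[\theta_m=t_{m-1}(2)-t_{m-1}(1),\qquad\psi_m=t_{m-1}(12)+t_m(\emptyset)-t_{m-1}(1)-t_m(1).\]
We picture a path in which \emph{edge} $m$ joins \emph{vertices} $m$ and $m+1$. Say that vertex $m$ is exact if $\val s_m=\theta_m$. This is exactness of $m$ for $y$ and the sequences $(a,c)$. Say that edge $m$ is exact if $\val(s_m-s_{m+1})=\psi_m$. This is exactness of $m$ for the image of $y$ and the sequences $(b,d)$. By Lemma~\ref{lem:one}, it is enough that these valuations be at least $\theta_m$ and $\psi_m$, and that all vertices and edges be covered.

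Axiom (T2) says that $\min\{\theta_m,\theta_{m+1},\psi_m\}$ vanishes. Choose $s_1$ of valuation $\theta_1$, and continue as follows.
\begin{itemize}
\item If $\theta_m\neq\theta_{m+1}$, let $s_{m+1}$ be any element of valuation $\theta_{m+1}$.
\item If $\theta_m=\theta_{m+1}<\psi_m$, let $s_{m+1}=s_m+\varpi^{\psi_m}$.
\item If $\theta_m=\theta_{m+1}=\psi_m$, which is the case of a tie, let $s_{m+1}=\zeta s_m$, where $\zeta$ and $\zeta-1$ are units.
\end{itemize}
Such a $\zeta$ exists because $\kappa\neq\F_2$. All vertices and edges are now exact.

\smallskip\noindent\emph{Sufficiency when $\kappa=\F_2$.}
Assume that no tie is strict. Make the same choices with $\zeta=1$. Then everything is exact except the edges which are ties, and we repair these by resetting some $s_m$ to zero.

Put $\sigma_m=\psi_m-\min\{\theta_m,\theta_{m+1}\}\geq0$. Note that $\theta_m-\theta_{m+1}=c_m-b_m$. So edge $m$ is a tie exactly when $\sigma_m=0$ and $b_m=c_m$. Expanding the definitions gives, for $m\geq2$,
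\begin{multline*}
\sigma_{m-1}+\big(\min\{b_{m-1},c_{m-1}\}-\max\{a_m,d_{m-1}\}\big)\\
=\sigma_m+\big(\min\{a_m,d_{m-1}\}-\max\{b_m,c_m\}\big).
\end{multline*}
All four summands are nonnegative. Call vertex $m\geq1$ \emph{flat} if the right side is zero, where $d_0=\infty$. Since no tie is strict, every tie has a flat end. The edges at a flat vertex have $\sigma=0$, so resetting flat vertices preserves the required inequalities. There are two kinds of flat vertex.
\begin{itemize}
\item It is \emph{left-flat} if $a_m>d_{m-1}$. Then $d_{m-1}=\max\{b_m,c_m\}$ and $a_m=\min\{b_{m-1},c_{m-1}\}$.
\item It is \emph{right-flat} otherwise. Then $a_m=\max\{b_m,c_m\}$ and, for $m\geq2$, $d_{m-1}=\min\{b_{m-1},c_{m-1}\}$.
\end{itemize}

Draw an arrow from edge $m$ to edge $m-1$ if vertex $m$ is left-flat and $d_{m-1}=b_m$. Draw one from edge $m$ to edge $m+1$ if vertex $m+1$ is right-flat and $d_m=b_m$. The tail of an arrow is covered as soon as its head is. No two arrows are opposite, and all edges of large index are covered. So all edges will be covered if each is exact or is the tail of an arrow.

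Let edge $m$ be a tie which is not the tail of an arrow. Then $m$ is not left-flat and $m+1$ is not right-flat. Hence $m$ is right-flat or $m+1$ is left-flat. Choose one such end and reset it, and do this for all these ties. A neighbouring tie can reset $m$ only if $m$ is left-flat, and $m+1$ only if $m+1$ is right-flat. So exactly one end of edge $m$ is reset, and the edge becomes exact. The reset end is covered by means of the other end, because $c_m=a_m$ or $c_m=a_{m+1}$ respectively.

It remains to consider an edge $m$ which is not a tie and has a reset end. Then $\sigma_m=0$, so $b_m\neq c_m$. If $c_m>b_m$, then $\theta_m>\theta_{m+1}$, and the edge stays exact unless $m+1$ is reset. In that case $m+1$ is right-flat and $d_m=b_m$, which gives an arrow. If $c_m<b_m$, the edge stays exact unless $m$ is reset. In that case $m$ is left-flat and $d_{m-1}=b_m$, which again gives an arrow.
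\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{app:real}

\begin{lemma}\label{lem:solid}
Let $t$ be a profile with $t_1(\emptyset)<\infty$. Let $X$ be a matrix over $K$ with rows $X_1,X_2,\ldots\in K^E$. Suppose that, for all $i\geq0$ and $A\neq\emptyset$, its minor on rows $i+1,\ldots,i+|A|$ and columns $A$ has valuation $t_i(A)-t_{i+|A|}(\emptyset)$. Then the columns of $X$ realise $t$ in $\bigoplus R/I_{e_m(\emptyset)}$.
\end{lemma}

\begin{proof}
Let $x$ be column $b$. By Lemma~\ref{lem:one}, the quotient by $x$ is $M(b)$, and the images of the other columns form the matrix with rows $X_m-(x_m/x_{m+1})X_{m+1}$. The minor of this matrix on rows $i+1,\ldots,i+|A|$ and columns $A$ is, up to sign, the minor of $X$ on rows $i+1,\ldots,i+|A|+1$ and columns $Ab$, divided by $x_{i+|A|+1}$. Its valuation is $t_i(Ab)-t_{i+|A|}(b)$. So the hypothesis holds for the contraction by $b$, and we conclude by induction.
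\end{proof}

We also need an elementary case of tropical lifting. Let $\varphi_1,\ldots,\varphi_4$ be nonzero linear forms on a plane $W$ over $K$, any three of which span $W^*$. Let $w\in(\Gamma\cup\{\infty\})^4$ have a finite entry and satisfy the tropicalisations of the four linear relations among triples of the forms. If $|\kappa|\geq4$, then some $y\in W$ has $\val\varphi_a(y)=w_a$ for all $a$.

Indeed, if some $w_a$ is infinite, the relations force the other entries to be the valuations at a nonzero vector of $\ker\varphi_a$. Otherwise rescale the forms so that $w=0$, and take as coordinates two forms whose determinant has least valuation. The relations show that all four forms reduce to nonzero forms on $\kappa^2$. Their four kernels do not cover $\kappa^2$, and we lift a vector outside them.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For $n\leq2$ there is nothing to prove, so let $n=3$. As in Appendix~\ref{app:axioms}, we may assume that $t$ is essential with $r\leq1$. We construct the matrix of Lemma~\ref{lem:solid} by descending induction on its rows. For large $m$ take $X_m=(\zeta_1^m,\zeta_2^m,\zeta_3^m)$, where the $\zeta_a$ are units with distinct residues.

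Suppose that $X_{m+1}$ and $X_{m+2}$ are known. We first choose $Y$, the future value of $X_m\wedge X_{m+1}$, in the plane $K^3\wedge X_{m+1}$. We must prescribe the valuations of four forms, namely the three coordinates of $Y$ and $Y\wedge X_{m+2}$. The relation among the three coordinates is $Y\wedge X_{m+1}=0$, and it tropicalises to (D3$'$) with $A=\emptyset$ and $i=m-1$. The other three relations are Desnanot--Jacobi identities, and they tropicalise to (T2) with $|A|=1$ and $i=m-1$. So $Y$ exists.

We then choose $X_m$ in the plane of vectors $X$ with $X\wedge X_{m+1}=\nu Y$ for some $\nu\in K$. The four forms are the coordinates of $X$ and the form $\nu$, for which we prescribe valuation zero. Their relations tropicalise to (D3) and (T2) with $A=\emptyset$ and $i=m-1$. So a solution exists, and dividing it by the unit $\nu$ gives $X_m$.

For $n\geq4$ it is enough to treat $n=4$, since we may add loops. Take $r=k=\ell=2$ and $\gamma>0$. On $S=\{1,2,3,4\}\sqcup G\sqcup Z$, let $v_0$ equal $\gamma$ on the five sets
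\[1234,\qquad12\cup G,\qquad12\cup Z,\qquad34\cup Z,\qquad G\cup Z,\]
and zero on all other $4$-sets. No two of the five sets differ by a single exchange, so $v_0$ is a valuated matroid. Its zero set is the V\'amos matroid, which is representable over no field \cite{Oxley}. The function
\[v(B)=v_0(B)+\gamma\,\big(2-|B\cap G|+|B\cap Z|\big)\]
equals $v_p$ for a steep tapestry $p$. By Lemma~\ref{lem:fromsteep} and Theorem~\ref{thm:axioms}, there is a matroid $M$ over $R$ with $t|_\Omega=p$.

Suppose that $M$ is realised by the columns of a $4\times4$ matrix $X$ in the cokernel of a $4\times2$ matrix $U$. Let $C$, $H$ and $C'$ be matrices of indeterminates of sizes $2\times4$, $4\times2$ and $2\times2$, and extend the valuation by the Gauss valuation. Index the columns of $(X+UC\mid H\mid UC')$ by $S$. Expand its minor on $A\sqcup G'\sqcup Z'$ by the Laplace and Cauchy--Binet formulas. The result is a combination of all minors of size $4-|G'|$ of $(X_A\mid U)$. The coefficients are nonzero products of minors of the indeterminate matrices, and no two of them share a monomial. So the valuation of our minor is $t_{|G'|}(A)=v(A\sqcup G'\sqcup Z')$.

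Thus $v$ is realised over a valued field. Rescaling the rows and columns realises $v_0$. Reducing this realisation, in the coordinates of a basis of valuation zero, represents the V\'amos matroid over the residue field. This is a contradiction.
\end{proof}

\end{document}
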